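\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}

\title[Weak containment for Alekseev--Finn-Sell groupoids]{An elementary proof of weak containment for Alekseev--Finn-Sell groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, based on the triangle inequality and the $C^*$-identity, of the theorem of Vadim Alekseev and Martin Finn-Sell that the principal groupoid attached to an FD family of a non-amenable group has weak containment without being amenable.
\end{abstract}

\maketitle

\section{Weak containment without amenability}

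A theorem of Andrzej Hulanicki (\cite{Hul}) says that the maximal and reduced $C^*$-algebras of a discrete group agree exactly when the group is amenable. For \'etale groupoids only one implication survives. Rufus Willett found in \cite{Wil} a non-amenable bundle of groups whose two $C^*$-algebras agree, and Vadim Alekseev and Martin Finn-Sell turned it into a \emph{principal} example in \cite{AFS}. Their groupoids have since been shown by Alcides Buss and Julian Kranz to fail inner amenability as well (\cite{BK}).

In this note we reprove the theorem of \cite{AFS}, for the same groupoids and under the same hypotheses. The original argument, the only one we know of, follows Willett in comparing two short exact sequences. It identifies the boundary with a profinite completion, embeds the reduced quotient into $\prod_j \mathbb M_{d_j}/\bigoplus_j \mathbb M_{d_j}$, and computes the norm there by approximating matrix coefficients of maximal crossed products and passing to a direct limit. All of these steps can be omitted if one is willing to lose a constant. The triangle inequality shows that the two norms are \emph{equivalent} on each member of an increasing sequence of $*$-subalgebras with dense union, and equivalent $C^*$-norms are equal.

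Removing a constant by taking powers is an old device; it is used to prove weak containment of group representations by Michael Cowling, Uffe Haagerup and Roger Howe in \cite{CHH}. The finite-dimensional algebras $B_n$ below are a variant of those in \cite{AFS}, and the invariant measure in Lemma~\ref{lem:nonamenable} also appears there. The new step is the estimate of Lemma~\ref{lem:shadow}. Beyond the definitions, for which \cite[Section 5.6]{BO} may be consulted, we need only Reiter's criterion for amenability of a group.

\subsection{Preliminaries}
Let $G$ be a locally compact Hausdorff \'etale groupoid with compact unit space. We write $\norm{\cdot}_{\max}$ and $\norm{\cdot}_r$ for the maximal and reduced $C^*$-norms on $C_c(G)$. The latter is the supremum over the regular representations on $\ell^2(s^{-1}(y))$, $y\in G^{(0)}$, and is dominated by the former. On $C(G^{(0)})$ both equal the supremum norm.

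\begin{Def}\label{def:groupoid}
The groupoid $G$ is \emph{principal} if only units have equal source and range. It has \emph{weak containment} if the canonical surjection $C^*(G)\to C^*_r(G)$ is injective. It is \emph{amenable} if there is a net of non-negative functions $\eta_k\in C_c(G)$ such that
\[
\sum_{s(\beta)=r(\gamma)}\eta_k(\beta)\to 1
\qquad\text{and}\qquad
\sum_{s(\beta)=r(\gamma)}|\eta_k(\beta)-\eta_k(\beta\gamma)|\to 0
\]
uniformly for $\gamma$ in compact subsets of $G$.
\end{Def}

For a discrete group the last condition is Reiter's criterion, in which the $\eta_k$ may equally well be taken in $\ell^1$ (see \cite[Theorem 2.6.8]{BO}).

Now fix a countable group $\Gamma$ and finite index normal subgroups $N_1\supseteq N_2\supseteq\cdots$ with trivial intersection. Put $X_i:=\Gamma/N_i$, let $\pi_i\colon\Gamma\to X_i$ and $\pi_{i,j}\colon X_j\to X_i$ ($j\geqslant i$) be the quotient maps, and let $\lambda_i$ be the representation of $\Gamma$ on $\ell^2(X_i)$ by left translations.

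\begin{Def}[\cite{HLS}]
The \emph{HLS groupoid} $\mathcal G$ is the bundle of groups over the one-point compactification $\N^+=\N\cup\{\infty\}$ with fibre $X_i$ over $i$ and $\Gamma$ over $\infty$. Its topology is generated by the points of the finite fibres and the sets $\{(i,\pi_i(g)) : n\leqslant i\leqslant\infty\}$, where $g\in\Gamma$, $n\in\N$ and $\pi_\infty:=\mathrm{id}$.
\end{Def}

The hypothesis of the theorem comes from work of Alexander Lubotzky and Yehuda Shalom (\cite{LS}).

\begin{Def}
The quotients $\mathcal X=\{X_i\}_i$ form an \emph{FD family} if the irreducible representations of $\Gamma$ that factor through some $X_i$ are dense in the unitary dual.
\end{Def}

As in \cite[Lemma 2.8]{Wil}, we use this in the form
\begin{equation}\label{eq:FD}
\norm{c}_{C^*(\Gamma)}=\sup_{j\geqslant n}\norm{\lambda_j(c)}\qquad(c\in\C[\Gamma],\ n\in\N).
\end{equation}
Indeed, the direct sum of a dense set of irreducible representations is faithful on $C^*(\Gamma)$, hence isometric, and an irreducible representation that factors through $X_i$ is contained in $\lambda_j$ for every $j\geqslant i$.

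\section{Comparing the norms}

We first recall the groupoid of \cite{AFS}. Let $X:=\bigsqcup_{i\in\N}X_i$. For $x\in X_i$, let $\delta_x\in\ell^\infty(X)$ be the indicator function of $\{x\}$, and $p_x$ that of the \emph{shadow} $\bigcup_{j\geqslant i}\pi_{i,j}^{-1}(x)$. These projections generate a unital $C^*$-algebra $B=C(\widehat X)$. Left translation by $g\in\Gamma$ sends $\delta_x$ to $\delta_{gx}$ and $p_x$ to $p_{gx}$, so $\Gamma$ acts on $\widehat X$. Each $x\in X$ is an isolated point of $\widehat X$ with indicator function $\delta_x$, and we put $\partial X:=\widehat X\setminus X$.

The groupoid $\mathcal G$ acts on $\widehat X$, with its fibre over $i$ translating $X_i$ and its fibre over $\infty$ acting on $\partial X$. The \emph{Alekseev--Finn-Sell groupoid} is the transformation groupoid $G:=\widehat X\rtimes\mathcal G$. Explicitly, its arrows are the symbols $[g,y]$ with $g\in\Gamma$ and $y\in\widehat X$, where
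\[
s[g,y]=y,\qquad r[g,y]=gy,\qquad [h,gy][g,y]=[hg,y],
\]
and the only identifications are $[g,y]=[h,y]$ for $y\in X_i$ and $\pi_i(g)=\pi_i(h)$. It is Hausdorff and \'etale, and is covered by the compact open bisections $U_g:=\{[g,y]:y\in\widehat X\}$.

For each $n$, the projections
\begin{equation}\label{eq:partition}
\delta_x\quad(x\in X_1\sqcup\dots\sqcup X_{n-1}),\qquad p_x\quad(x\in X_n)
\end{equation}
are mutually orthogonal, add up to $1$, and are permuted by $\Gamma$. Their linear span is therefore a $\Gamma$-invariant subalgebra $B_n\subseteq B$. Since $p_x=\delta_x+\sum_{\pi_{n,n+1}(x')=x}p_{x'}$ for $x\in X_n$, the $B_n$ increase. Their union contains all the generators, so it is dense in $B$.

\begin{Lemma}\label{lem:nonamenable}
The groupoid $G$ is principal. If it is amenable, then so is $\Gamma$.
\end{Lemma}
\begin{proof}
Suppose that $gy=y$. If $y\in X_i$, then $g\in N_i$, so $[g,y]=[e,y]$. If $y\in\partial X$, then by \eqref{eq:partition} there is for each $n$ exactly one $x\in X_n$ with $p_x(y)=1$. As $p_{gx}(y)=p_x(g^{-1}y)=1$, we get $gx=x$. Thus $g\in\bigcap_nN_n=\{e\}$, and $G$ is principal.

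For the second claim we use the standard averaging argument. Let $\mu$ be a weak$^*$ cluster point of the uniform probability measures on the sets $X_i\subset\widehat X$. It is $\Gamma$-invariant and gives no mass to any point of $X$, so $\mu(\partial X)=1$. Given $\eta_k$ as in Definition~\ref{def:groupoid}, put
\[
\xi_k(t):=\int_{\partial X}\eta_k([t,y])\,d\mu(y)\qquad(t\in\Gamma).
\]
For $y\in\partial X$ the map $t\mapsto[t,y]$ is a bijection $\Gamma\to s^{-1}(y)$. Uniform convergence on $U_e$ therefore gives $\norm{\xi_k}_1\to1$. For $g\in\Gamma$, invariance of $\mu$ and uniform convergence on $U_g$ give
\[
\sum_{t\in\Gamma}|\xi_k(t)-\xi_k(tg)|\leqslant\int_{\partial X}\sum_{t\in\Gamma}\bigl|\eta_k([t,gy])-\eta_k([tg,y])\bigr|\,d\mu(y)\to0.
\]
Hence $\Gamma$ satisfies Reiter's criterion.
\end{proof}

We turn to weak containment. The indicator functions $u_g$ of the bisections $U_g$ form a unitary representation of $\Gamma$ in $C_c(G)$ that implements the action on $B$. Its linear extension $u\colon\C[\Gamma]\to C_c(G)$ satisfies $\norm{u(c)}_{\max}\leqslant\norm{c}_{C^*(\Gamma)}$ by the universal property of $C^*(\Gamma)$.

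For $y\in X_j$, the range map identifies $s^{-1}(y)$ with $X_j$. The regular representation at $y$ then becomes the representation $\Lambda_j$ on $\ell^2(X_j)$ in which $b\in B$ acts as multiplication by $b|_{X_j}$ and $u_g$ acts as $\lambda_j(g)$. In particular $\norm{\Lambda_j(f)}\leqslant\norm{f}_r$ for all $f\in C_c(G)$.

The next lemma is the only place where the FD hypothesis enters.

\begin{Lemma}\label{lem:shadow}
If $\mathcal X$ is an FD family, then for all $x\in X_n$ and $c\in\C[\Gamma]$,
\[
\norm{p_xu(c)}_{\max}\leqslant|X_n|\cdot\norm{p_xu(c)}_r.
\]
\end{Lemma}
\begin{proof}
Let $j\geqslant n$. Given $x'\in X_n$, choose $t\in X_j$ with $\pi_{n,j}(t)=x^{-1}x'$. Right translation by $t$ carries $\pi_{n,j}^{-1}(x)$ onto $\pi_{n,j}^{-1}(x')$, so it defines a unitary on $\ell^2(X_j)$ that conjugates $\Lambda_j(p_x)$ to $\Lambda_j(p_{x'})$. This unitary commutes with $\lambda_j(c)$. Hence the $|X_n|$ operators $\Lambda_j(p_{x'})\lambda_j(c)$, $x'\in X_n$, all have the same norm. Their sum is $\lambda_j(c)$, so
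\[
\norm{\lambda_j(c)}\leqslant|X_n|\cdot\norm{\Lambda_j(p_x)\lambda_j(c)}\leqslant|X_n|\cdot\norm{p_xu(c)}_r.
\]
Taking the supremum over $j\geqslant n$ and using \eqref{eq:FD}, we obtain
\[
\norm{p_xu(c)}_{\max}\leqslant\norm{c}_{C^*(\Gamma)}\leqslant|X_n|\cdot\norm{p_xu(c)}_r.\qedhere
\]
\end{proof}

\begin{Prop}\label{prop:wc}
If $\mathcal X$ is an FD family, then $G$ has weak containment.
\end{Prop}
\begin{proof}
Let $D_n:=\operatorname{span}\{bu_g: b\in B_n,\ g\in\Gamma\}$. These spaces increase, and they are $*$-subalgebras of $C_c(G)$ because the $B_n$ are $\Gamma$-invariant. By a partition of unity, every element of $C_c(G)$ is a finite sum of terms $bu_g$ with $b\in B$. As $\norm{bu_g}_{\max}=\norm{b}_\infty$, the union of the $D_n$ is dense in $C^*(G)$. It thus suffices to show that the two norms agree on each $D_n$.

Let $f\in D_n$, and let $z$ be the indicator function of the finite invariant set $F:=X_1\sqcup\dots\sqcup X_{n-1}$. By \eqref{eq:partition},
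\[
f=zf+\sum_{x\in X_n}p_xf.
\]
The term $zf$ lies in the finite-dimensional $*$-algebra of functions on the finite groupoid $G|_F$. This algebra has only one $C^*$-norm, so $\norm{zf}_{\max}=\norm{zf}_r$. Since $p_xB_n=\C p_x$, each of the other terms has the form $p_xu(c)$, and Lemma~\ref{lem:shadow} applies to it. Therefore
\[
\norm{f}_{\max}\leqslant\norm{zf}_r+|X_n|\sum_{x\in X_n}\norm{p_xf}_r\leqslant(1+|X_n|^2)\norm{f}_r.
\]
This holds for every element of $D_n$, and in particular for $(f^*f)^m$. By the $C^*$-identity,
\[
\norm{f}_{\max}^{2m}\leqslant(1+|X_n|^2)\norm{f}_r^{2m}\qquad(m\geqslant1).
\]
Taking $2m$-th roots and letting $m\to\infty$ gives $\norm{f}_{\max}\leqslant\norm{f}_r$, as required.
\end{proof}

We have arrived at the main result of \cite{AFS}.

\begin{Thm}[Alekseev--Finn-Sell]
Suppose that $\mathcal X$ is a countable nested FD family of finite quotients of a residually finite group $\Gamma$, and that $\Gamma$ is not amenable. Then $G=\widehat X\rtimes\mathcal G$ is a principal, non-amenable groupoid with weak containment.
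\end{Thm}
\begin{proof}
The first two properties follow from Lemma~\ref{lem:nonamenable}, and the third is Proposition~\ref{prop:wc}.
\end{proof}

For a concrete example, take $\Gamma$ to be the free group on two generators and $N_i$ the intersection of the kernels of all homomorphisms from $\Gamma$ to groups of order at most $i$. The resulting family is FD by \cite[Theorem 2.2]{LS}; see \cite[Lemma 2.8]{Wil}.

\end{document}
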